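\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title[Cyclicity of Joint Peripheral Spectrum]{Cyclicity of Joint Peripheral Spectrum of Commuting Positive Operators.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a recent theorem of Dobrick, the peripheral spectrum of a positive operator on a Banach lattice is cyclic. We solve the corresponding problem for commuting families: their joint spectrum is cyclic at every maximal extreme point of its logarithmically convex hull. No growth condition is imposed. The proof rests on a local cyclicity theorem which is new even for one operator, because it applies to eigenvalues inside the spectral circle.
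\end{abstract}

Let $A$ be a matrix with nonnegative entries and spectral radius $r$. It goes back to Frobenius~\cite{Fr} that if $r\omega$ is an eigenvalue of $A$ and $|\omega|=1$, then all the numbers $r\omega^k$, $k\in\mathbb Z$, are eigenvalues as well. One says that the peripheral spectrum of $A$ is \emph{cyclic}. The study of this property in infinite dimensions began with Rota~\cite{Ro}. Lotz~\cite{Lo} established it for positive operators on Banach lattices under a growth condition on the resolvent, and Scheffold~\cite{Sf} showed that the whole spectrum of a lattice homomorphism is cyclic. An account of this work is given in~\cite[Chapter V]{Sc}. The growth condition was removed only in 2026.

\begin{theorem}[Dobrick~\cite{Do}]\label{tD}
Let $T$ be a positive operator on a complex Banach lattice. If $|\omega|=1$ and $r(T)\omega\in\sigma(T)$, then $r(T)\omega^k\in\sigma(T)$ for every $k\in\mathbb Z$.
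\end{theorem}

The additive analogue for generators of positive one-parameter semigroups followed in~\cite{Se}.

We are concerned with the same question for several commuting operators or, equivalently, for positive representations of abelian semigroups. Representations of abelian \emph{groups} were studied by Greiner and Groh~\cite{GG}, but there every operator is a lattice isomorphism. To our knowledge the general case has remained open. We have not found it stated as a conjecture in print, so we begin by formulating it.

Throughout, $E$ is a nonzero complex Banach lattice, $\TT$ is the unit circle, and $T=(T_i)_{i\in I}$ is a commuting family of positive operators on $E$, finite or infinite. The \emph{joint approximate point spectrum} $\sigma_a(T)$ consists of the points $\nu\in\mathbb C^I$ for which there is a net of unit vectors $x_\iota$ with $T_ix_\iota-\nu_ix_\iota\to0$ for every $i$. It is a nonempty compact subset of $\mathbb C^I$. For every polynomial $p$ in finitely many of the variables,
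\begin{equation}\label{sm}
\sigma_a(p(T))=p(\sigma_a(T)),\qquad r(p(T))=\max_{\nu\in\sigma_a(T)}|p(\nu)|
\end{equation}
(see~\cite{SZ}). We write $|\nu|=(|\nu_i|)_{i\in I}$ and $\sigma_\rho=\{\nu\in\sigma_a(T):|\nu|=\rho\}$.

It would be too narrow to call $\lambda$ peripheral only when $|\lambda_i|=r(T_i)$ for all $i$. Already the pair $\operatorname{diag}(1,2)$, $\operatorname{diag}(2,1)$ has no such point. In several variables the role of the spectral circle is played by the boundary of a logarithmically convex set.

\begin{definition}\label{dE}
Let $\rho\in[0,\infty)^I$ and $\sigma_\rho\neq\emptyset$. We call $\rho$ \emph{extremal} if every regular Borel probability measure $m$ on $\sigma_a(T)$ such that
\begin{equation}\label{ext}
\int\log|\nu_i|\,dm(\nu)\ \ge\ \log\rho_i,\qquad i\in I,
\end{equation}
is supported in $\sigma_\rho$. Here $\log0=-\infty$. The \emph{joint peripheral spectrum} of $T$ is the union of the sets $\sigma_\rho$ over all extremal $\rho$.
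\end{definition}

\begin{remark}
If $\rho_i=r(T_i)$ for all $i$ and $\sigma_\rho\ne\emptyset$, then $\rho$ is extremal. For a single operator this is the only extremal value, and we recover the usual peripheral spectrum. Suppose that $I$ is finite and no point of $\sigma_a(T)$ has a zero coordinate. Then $\rho$ is extremal exactly when $\log\rho$ is an extreme point of the convex hull of $\log|\sigma_a(T)|$ and is maximal in this hull for the coordinatewise order.
\end{remark}

The following observation shows that there are always enough extremal points.

\begin{proposition}\label{pE}
Let $I=\{1,\dots,n\}$ and let $q$ be a polynomial with nonnegative coefficients. Then the maximum of $q(|\nu|)$ on $\sigma_a(T)$ is attained at a point of the joint peripheral spectrum.
\end{proposition}

\begin{proof}
Among the moduli of the maximizers let $\rho$ be the lexicographically largest one, and let $m$ satisfy~\eqref{ext}. Jensen's inequality gives $\int|\nu^\alpha|\,dm\ge\rho^\alpha$ for every multi-index $\alpha$. Hence $\int q(|\nu|)\,dm\ge q(\rho)$, and the support of $m$ consists of maximizers. On this support $|\nu_1|\le\rho_1$, so~\eqref{ext} forces $|\nu_1|=\rho_1$. Then $|\nu_2|\le\rho_2$ on the support, and we continue in the same way.
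\end{proof}

The cyclicity problem now reads as follows. \emph{If $(\rho_i\omega_i)_{i\in I}$, with $\omega_i\in\TT$, belongs to the joint peripheral spectrum, does $(\rho_i\omega_i^k)_{i\in I}$ belong to it for every integer $k$?}

One might hope to answer this by applying Theorem~\ref{tD} to the positive operators $q(T)$. However, an extremal point need not be peripheral for any of them.

\begin{example}\label{eI}
Fix $t_0\in(0,\pi/2)$ with $\tan t_0$ irrational. Put $x_0=(\cos t_0,\sin t_0)$, $e=(\sin t_0,-\cos t_0)$, and
\[
X=\{(\cos t,\sin t):t_0\le t\le\pi/2\}\cup\{x_0+e\}\subset\mathbb R^2 .
\]
Let $T_1,T_2$ be the multiplications on $C(X)$ by the exponentials of the two coordinates. Then $\sigma_a(T)=\exp X$.

The point $\rho=\exp x_0$ is extremal. Indeed, the inner product with $x_0$ attains its maximum on $X$ only at $x_0$ and $x_0+e$. A probability measure on $X$ whose barycenter dominates $x_0$ is therefore carried by these two points. The second coordinate of $e$ is negative, so the measure is the point mass at $x_0$.

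Suppose that $q(\nu)=\sum c_\alpha\nu^\alpha$, $c_\alpha\ge0$, satisfies $q(\rho)=r(q(T))$. The function $G(s)=q(\exp(x_0+se))$ is convex and $G(1)\le G(0)$. The arc leaves $x_0$ in the direction $-e$, so $G'(0)\ge0$. Thus $G$ is constant on $[0,1]$, and from $G''(0)=0$ we get $\alpha\cdot e=0$ whenever $c_\alpha>0$. By irrationality, $q$ is constant.
\end{example}

Our main result, Theorem~\ref{tM}, answers the question in the affirmative. Because of Example~\ref{eI} we have to work with eigenvalues lying strictly inside the spectral circle of $q(T)$. We do this in Theorem~\ref{tL}, where the spectral radius is replaced by the growth of a single orbit.

Several ingredients of the proof of Theorem~\ref{tL} come from earlier work. Conjugation by the sign of an eigenvector is classical (Wielandt~\cite{Wi}; see also~\cite{Sc}). Forming positive minorants from such conjugates, and then applying a maximum principle, are the ideas of~\cite{Do}, and Fourier series with positive operator coefficients appear in~\cite{Se}. The segment joining two dominated operators was used in~\cite{HKO} to compare spectral radii. The maximum principle in~\cite{Do} is Vesentini's theorem on the spectral radius, which gives no information inside the spectral circle. We use instead an estimate for one vector in a complex neighborhood of a segment.

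\begin{definition}
The \emph{local spectral radius} of an operator $S$ at a vector $u$ is $r(S;u)=\limsup_m\|S^mu\|^{1/m}$. For a compact Hausdorff space $K$, a linear map $\Phi:C(K)\to\mathcal L(E)$ is \emph{positive} if $\Phi(f)\ge0$ whenever $f\ge0$. Positive multilinear maps are defined similarly. The identity function on $\TT$ is denoted by $\zeta$.
\end{definition}

\begin{remark}\label{rU}
We use three standard constructions (see~\cite{Sc,MN}).

(i) An ultrapower $\widehat E$ of $E$ is a Banach lattice. The map $S\mapsto\widehat S$ is a positive isometric algebra homomorphism, and $\sigma_a(\widehat S)=\sigma_a(S)$. Given $\lambda\in\sigma_a(T)$, the ultrafilter can be chosen so that $\widehat T_iv=\lambda_iv$ for some $v\ne0$ and all $i$.

(ii) The bidual $E''$ is Dedekind complete and contains $E$ as a sublattice. If $\|Sy\|\ge c\|y\|$ on $E$, then $\|S''y\|\ge c\|y\|$ on $E''$.

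(iii) The center of $E$ can be identified with an algebra $C(K)$. If $E$ is Dedekind complete and $v\in E$, there is a central operator $U$ with $|U|=1$ and $U|v|=v$. It is an invertible isometry.
\end{remark}

The first lemma turns inequalities between functions into inequalities between operators. It belongs to Fremlin's theory of tensor products~\cite{Fre}, and the direct argument takes only a few lines.

\begin{lemma}\label{lT}
Let $K_1,\dots,K_m$ be compact Hausdorff spaces and let $\Theta:C(K_1)\times\dots\times C(K_m)\to\mathcal L(E)$ be a positive multilinear map. There is a positive linear map $\overline\Theta:C(K_1\times\dots\times K_m)\to\mathcal L(E)$ such that $\overline\Theta(f_1\otimes\dots\otimes f_m)=\Theta(f_1,\dots,f_m)$ and
\[
|\overline\Theta(F)y|\le\|F\|_\infty\,\Theta(1,\dots,1)|y|,\qquad y\in E .
\]
In particular, every positive map $\Phi:C(K)\to\mathcal L(E)$ satisfies $|\Phi(f)y|\le\|f\|_\infty\Phi(1)|y|$.
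\end{lemma}

\begin{proof}
Splitting the arguments into positive parts shows that $\Theta$ is bounded. For each $j$ take a finite open cover of $K_j$, a subordinate partition of unity $(\chi^j_a)_a$, and a point $x^j_a$ in each member of the cover. Put
\[
\Theta_P(F)=\sum_{a_1,\dots,a_m}F(x^1_{a_1},\dots,x^m_{a_m})\,\Theta(\chi^1_{a_1},\dots,\chi^m_{a_m}),
\]
where $P$ denotes these choices. The maps $\Theta_P$ are positive and satisfy the required inequality, so they are uniformly bounded. As the covers are refined, $\Theta_P(f_1\otimes\dots\otimes f_m)\to\Theta(f_1,\dots,f_m)$ in norm. By the Stone--Weierstrass theorem, $\Theta_P(F)$ converges in norm for every $F$. The limit is $\overline\Theta(F)$.
\end{proof}

\begin{theorem}\label{tL}
Let $\Phi:C(\TT)\to\mathcal L(E)$ be a positive map and let $Q_k=\Phi(\zeta^k)$, $k\in\mathbb Z$. Suppose that one of the following holds.

\noindent$(a)$ There is $v\ne0$ such that $Q_1v=v$ and $r(Q_0;|v|)\le1$.

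\noindent$(b)$ $1\in\sigma_a(Q_1)$ and $r(Q_0)\le1$.

Then $1\in\sigma_a(Q_k)$ for every $k\in\mathbb Z$.
\end{theorem}

\begin{proof}
In an ultrapower $(b)$ implies $(a)$, so we assume $(a)$. Fix $k$ and suppose, contrary to the assertion, that for some $c>0$
\[
\|y-Q_ky\|\ge c\|y\|,\qquad y\in E .
\]
By Remark~\ref{rU}(ii) we may assume that $E$ is Dedekind complete. Let $u=|v|$ and let $U\in C(K)$ be as in Remark~\ref{rU}(iii).

\smallskip
Part 1. We first replace the eigenvector $v$ by its modulus. Apply Lemma~\ref{lT} to the positive trilinear map $\Theta(g,f,g')=g\,\Phi(f)\,g'$ on $C(K)\times C(\TT)\times C(K)$. For $f\in C(\TT)$ set
\[
\Psi(f)=\overline\Theta(F),\qquad F(x,\xi,x')=f\bigl(\overline{U(x)}\,\xi\,U(x')\bigr).
\]
Then $\Psi$ is a positive map and
\[
\Psi(\zeta^l)=U^{-l}Q_lU^l,\qquad l\in\mathbb Z .
\]
In particular $\Psi(1)=Q_0$ and $\Psi(\zeta)u=u$. Since $\Psi$ sends real functions to real operators, $\Psi(\operatorname{Re}\zeta)u=u$. Also $Q_0u\ge|Q_1v|=u$. Put
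\[
h=|1-\zeta|,\qquad b=1-\frac{h^2}{4}=\frac{1+\operatorname{Re}\zeta}{2}.
\]
Then $0\le b\le1$ and $\Psi(b)u=(Q_0u+u)/2\ge u$.

Choose $0<\delta\le1/4$ with $2\delta\|Q_0\|\le c/4$, and define
\[
a=1-\delta h,\qquad A=\Psi(a),\qquad B=\Psi(a\zeta^k).
\]
The operator $A$ is positive. By Lemma~\ref{lT}, $\|B-U^{-k}Q_kU^k\|\le c/4$, and so
\begin{equation}\label{low}
\|y-By\|\ge\tfrac34c\|y\|,\qquad y\in E .
\end{equation}
We shall compute $r(A;u)$ in two incompatible ways.

\smallskip
Part 2. We show that $r(A;u)\ge1$. Let $\eta>0$. For all $\xi_1,\dots,\xi_m\in\TT$,
\begin{equation}\label{path}
\prod_{j=1}^mb(\xi_j)\ \le\ e^{\eta m}\prod_{j=1}^ma(\xi_j)+e^{-\eta^2m/4}.
\end{equation}
Indeed, $a\ge e^{-2\delta h}\ge e^{-h}$. Hence if $\sum h(\xi_j)\le\eta m$, the first term on the right is at least $1$. Otherwise $\sum h(\xi_j)^2\ge\eta^2m$ by the Cauchy--Schwarz inequality, and we use $b\le e^{-h^2/4}$.

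Now apply Lemma~\ref{lT} to the map $(f_1,\dots,f_m)\mapsto\Psi(f_1)\cdots\Psi(f_m)$. From~\eqref{path} we obtain
\[
u\le\Psi(b)^mu\le e^{\eta m}A^mu+e^{-\eta^2m/4}Q_0^mu .
\]
The last term tends to $0$ because $r(Q_0;u)\le1$. Thus $\|A^mu\|\ge e^{-\eta m}\|u\|/2$ for large $m$. Since $\eta$ is arbitrary, $r(A;u)\ge1$.

\smallskip
Part 3. Next we join $A$ to $B$. Let
\[
\Omega=\Bigl\{z\in\mathbb C:\operatorname{dist}(z,[0,1])<\frac{\delta}{|k|+1}\Bigr\},\qquad B_z=(1-z)A+zB .
\]
We have $B_z=\Psi(g_z)$ with $g_z=a\,(1-z+z\zeta^k)$. Let $z\in\Omega$, and let $t$ be the point of $[0,1]$ nearest to $z$. Since $|1-t+t\zeta^k|\le1$ and $|1-\zeta^k|\le|k|h$,
\[
|g_z|\le(1-\delta h)\bigl(1+|z-t|\,|k|\,h\bigr)\le(1-\delta h)(1+\delta h)\le1 .
\]
Lemma~\ref{lT} therefore gives $|B_z^mu|\le Q_0^mu$ for all $z\in\Omega$ and $m\ge0$.

Put $d=c/8$ and $s=1+d$. Define $Y_0(z)=u$ and
\[
Y_j(z)=d^{\,j}\sum_{m=0}^\infty\binom{m+j-1}{m}s^{-m-j}B_z^mu,\qquad j\ge1 .
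\]
For $0<\varepsilon<d$ there is a constant $C_\varepsilon$ with $\|Q_0^mu\|\le C_\varepsilon(1+\varepsilon)^m$ for all $m$. Hence the series converges uniformly on $\Omega$, the function $Y_j$ is holomorphic, and
\begin{equation}\label{big}
\sup_\Omega\|Y_j\|\le C_\varepsilon\Bigl(\frac d{d-\varepsilon}\Bigr)^j .
\end{equation}
Pascal's rule gives $(s-B_z)Y_{j+1}(z)=d\,Y_j(z)$ for $j\ge0$.

Take a small closed disk $D\subset\Omega$ centered at $1$, not containing $0$, on which $\|B_z-B\|\le c/4$. For $z\in D$, inequality~\eqref{low} yields
\[
\|(s-B_z)y\|\ge\bigl(\tfrac34-\tfrac14-\tfrac18\bigr)c\|y\|=3d\|y\| .
\]
Consequently
\begin{equation}\label{small}
\sup_D\|Y_j\|\le3^{-j}\|u\| .
\end{equation}

We apply the two-constants theorem~\cite[Section 4.3]{Ra} in $\Omega\setminus D$ to the subharmonic function $\log\|Y_j\|$. It provides $\kappa\in(0,1)$, depending only on $\Omega$ and $D$, such that
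\[
\|Y_j(0)\|\le\bigl(\sup_D\|Y_j\|\bigr)^{\kappa}\bigl(\sup_\Omega\|Y_j\|\bigr)^{1-\kappa}.
\]
Inserting~\eqref{big} and~\eqref{small}, taking $j$-th roots, and letting first $j\to\infty$ and then $\varepsilon\to0$, we find
\[
\limsup_j\|Y_j(0)\|^{1/j}\le3^{-\kappa}.
\]

\smallskip
Part 4. Choose $\tau\in(1,3^\kappa)$ with $\tau d<s$. By Part 3 the series $w=\sum_{j\ge0}\tau^jY_{j+1}(0)$ converges in norm. Since $B_0=A$ is positive, all the terms in the series for $Y_{j+1}(0)$ are positive. Keeping only the $m$-th term of each, we get
\[
w\ \ge\ \sum_{j=0}^\infty\tau^jd^{\,j+1}\binom{m+j}{m}s^{-m-j-1}A^mu\ =\ \frac{d\,A^mu}{(s-\tau d)^{m+1}}
\]
for every $m$. Thus $r(A;u)\le s-\tau d<1$, which contradicts Part 2.
\end{proof}

For one operator the theorem takes the following form.

\begin{corollary}\label{cL}
Let $S$ be a positive operator on $E$ and let $Sv=\rho\omega v$, where $v\ne0$, $\rho>0$ and $\omega\in\TT$. If $r(S;|v|)\le\rho$, then $\rho\omega^k\in\sigma_a(S)$ for every $k\in\mathbb Z$.
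\end{corollary}

\begin{proof}
Apply Theorem~\ref{tL}$(a)$ to $\Phi(f)=\rho^{-1}f(\bar\omega)S$.
\end{proof}

\begin{remark}
No relation between $\rho$ and $r(S)$ is assumed. The hypothesis holds automatically if $\rho=r(S)$, and also if $S$ is a lattice homomorphism. After passing to an ultrapower, Corollary~\ref{cL} thus contains both Theorem~\ref{tD} and the cyclicity of the approximate point spectrum of a lattice homomorphism. It also applies whenever $|v|\le w$ for some $w$ with $Sw\le\rho w$, however large $r(S)$ may be.
\end{remark}

We return to the family $T$. Dividing an operator $T_i$ by a positive number merely rescales the $i$-th coordinate of the joint spectrum. So in studying an extremal $\rho$ we may assume that every $\rho_i$ is $0$ or $1$. We then put $I_+=\{i:\rho_i=1\}$.

\begin{lemma}\label{lP}
Let $\rho\in\{0,1\}^I$ be extremal.

\noindent$(a)$ Let $g\ge0$ be continuous on $\sigma_a(T)$ and let $\gamma>\max_{\sigma_\rho}g$. There are an integer $M\ge1$ and a monomial $\nu^\beta$ in the variables $\nu_i$, $i\in I_+$, such that $g(\nu)^M|\nu^\beta|<\gamma^M$ on $\sigma_a(T)$.

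\noindent$(b)$ Let $|\mu|=\rho$ and $\mu\notin\sigma_a(T)$. There is a polynomial $q$ in the variables $\nu_i$, $i\in I_+$, with nonnegative coefficients of sum $1$, such that $r(q(\bar\mu T))<1$. Here $\bar\mu T=(\bar\mu_iT_i)_{i\in I}$.
\end{lemma}

\begin{proof}
Part $(a)$. Choose $\gamma'$ with $\max_{\sigma_\rho}g<\gamma'<\gamma$. The functions
\[
f=\log\frac{\max(g,\gamma')}{\gamma},\qquad\ell_{i,N}(\nu)=\max(\log|\nu_i|,-N)\quad(i\in I_+,\ N\in\mathbb N)
\]
are continuous on $\sigma_a(T)$, and $f<0$ on $\sigma_\rho$. Let $m$ be a probability measure with $\int\ell_{i,N}\,dm\ge0$ for all $i$ and $N$. By monotone convergence $m$ satisfies~\eqref{ext}. It is therefore supported in $\sigma_\rho$, and $\int f\,dm<0$.

The probability measures form a weak$^*$ compact set. Hence there are a finite set $J\subset I_+$ and an $N$ such that the compact convex set of all vectors
\[
\Bigl(\int f\,dm,\ \Bigl(\int\ell_{i,N}\,dm\Bigr)_{i\in J}\Bigr)
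\]
misses the closed positive orthant. Separating these two sets and taking for $m$ the point masses, we obtain nonnegative numbers $M$ and $\beta_i$ with
\[
Mf+\sum_{i\in J}\beta_i\ell_{i,N}<0\quad\text{on }\sigma_a(T).
\]
This strict inequality on a compact set survives a small change of the coefficients. We may thus take them positive and rational, and after scaling they are integers. It remains to exponentiate.

Part $(b)$. All points of $\sigma_\rho$ agree with $\mu$ outside $I_+$. By compactness there is a finite set $J\subset I_+$ on which no point of $\sigma_\rho$ agrees with $\mu$. Then
\[
g(\nu)=\prod_{i\in J}\Bigl|\frac{1+\bar\mu_i\nu_i}{2}\Bigr|
\]
is less than $1$ on $\sigma_\rho$. Take $M$ and $\beta$ from part $(a)$ with $\gamma=1$, and put
\[
q(\nu)=\nu^\beta\prod_{i\in J}\Bigl(\frac{1+\nu_i}2\Bigr)^M .
\]
Then $|q(\bar\mu\nu)|=g(\nu)^M|\nu^\beta|<1$ on $\sigma_a(T)$, and~\eqref{sm} finishes the proof.
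\end{proof}

Everything is now in place for the solution of the problem.

\begin{theorem}\label{tM}
Let $T=(T_i)_{i\in I}$ be a commuting family of positive operators on a complex Banach lattice, and let $\rho$ be extremal.

\noindent$(a)$ If $\omega_i\in\TT$ and $(\rho_i\omega_i)_{i\in I}\in\sigma_a(T)$, then $(\rho_i\omega_i^k)_{i\in I}\in\sigma_a(T)$ for every $k\in\mathbb Z$. That is, the joint peripheral spectrum is cyclic.

\noindent$(b)$ The point $\rho$ itself belongs to $\sigma_a(T)$.

\noindent$(c)$ If $I$ is finite and $q$ is a polynomial with nonnegative coefficients, then $r(q(T))$ is the largest value of $q$ at an extremal point.
\end{theorem}

\begin{proof}
Part $(a)$. We may assume that $\rho\in\{0,1\}^I$. Put $\lambda=(\rho_i\omega_i)$ and $\mu=(\rho_i\omega_i^k)$, and suppose that $\mu\notin\sigma_a(T)$. Let $q(\nu)=\sum c_\alpha\nu^\alpha$ be the polynomial given by Lemma~\ref{lP}$(b)$. Pass to an ultrapower which contains a vector $v\ne0$ with $T_iv=\lambda_iv$ for all $i$. We keep the same notation for the extended operators, whose norms and spectral radii are unchanged. Define a positive map by
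\[
\Phi(f)=\sum_\alpha c_\alpha f(\bar\omega^\alpha)\,T^\alpha,\qquad f\in C(\TT).
\]
The polynomial $q$ involves only variables from $I_+$, and $\sum c_\alpha=1$. Hence, in the notation of Theorem~\ref{tL},
\[
Q_0=q(T),\qquad Q_1v=v,\qquad Q_k=q(\bar\mu T).
\]

We claim that $r(Q_0;u)\le1$, where $u=|v|$. Let $\gamma>1$. Since $|q|\le1$ on $\sigma_\rho$, Lemma~\ref{lP}$(a)$ and~\eqref{sm} provide $M$ and $\beta$ with $r(Q_0^MT^\beta)<\gamma^M$. For $i\in I_+$ we have $T_iu\ge|T_iv|=u$, and so $u\le T^{m\beta}u$ for every $m$. Therefore
\[
0\le Q_0^{Mm}u\le Q_0^{Mm}T^{m\beta}u=(Q_0^MT^\beta)^mu .
\]
It follows that $r(Q_0;u)\le\gamma$, and the claim is proved.

By Theorem~\ref{tL}$(a)$, $1\in\sigma_a(Q_k)$. But $r(Q_k)<1$ by the choice of $q$, a contradiction.

Part $(b)$. The set $\sigma_\rho$ is not empty, so we can apply part $(a)$ with $k=0$.

Part $(c)$. By~\eqref{sm} and Proposition~\ref{pE}, $r(q(T))\le q(\rho')$ for some extremal $\rho'$. By part $(b)$ and~\eqref{sm}, $q(\rho')\le r(q(T))$ for every extremal $\rho'$.
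\end{proof}

\begin{remark}
The choice of $\sigma_a$ among the usual joint spectra is immaterial in part $(a)$. Suppose that $|\mu|$ is extremal and that $|p(\mu)|\le r(p(T))$ for all polynomials $p$. The latter holds, for instance, at every point of the Taylor spectrum of a finite family. Then $\mu\in\sigma_a(T)$, for otherwise, after rescaling, Lemma~\ref{lP}$(b)$ would give a polynomial with $p(\mu)=1$ and $r(p(T))<1$.
\end{remark}

We close by testing the hypotheses and the conclusion of Theorem~\ref{tM}. It is not enough for one coordinate of $\lambda$ to be peripheral, and commutativity is essential.

\begin{example}
Let $T_1$ be the identity on $\mathbb C^2$ and let $T_2=\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$. The joint spectrum is $\{(1,3),(1,-1)\}$. The first coordinate of $(1,-1)$ equals $r(T_1)$, but $(1,1)$ is not in the joint spectrum. The same matrix $T_2$, with $v=(1,-1)$, shows that the condition on the local spectral radius cannot be dropped from Corollary~\ref{cL}.

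Next consider the noncommuting positive operators
\[
T_1x=(x_2,\,x_1,\,x_1+x_2),\qquad T_2x=(x_2,\,x_1,\,0)
\]
on $\mathbb C^3$. Both have spectral radius $1$, and both send $(1,-1,0)$ to its negative. Their fixed spaces are spanned by $(1,1,2)$ and $(1,1,0)$ respectively. So $(-1,-1)$ is a joint eigenvalue and $(1,1)$ is not.
\end{example}

On the other hand, a single set $\sigma_\rho$ is subject to no restriction beyond cyclicity. In particular it need not be a group.

\begin{example}
Let $K\subset\TT^n$ be a nonempty closed set which contains all integer powers of its points. For $\omega\in K$ let $G_\omega\subset K$ be the closed group generated by $\omega$. The coordinate functions are characters of $G_\omega$, and they act by translation on $\ell^2(\widehat G_\omega)$. Let $T_1,\dots,T_n$ be the direct sums of these translations over $\omega\in K$. They are commuting positive operators. The Fourier transform turns them into the multiplications by the coordinates on $\bigoplus_\omega L^2(G_\omega)$. Hence $\sigma_a(T)=K$, and all of $K$ is peripheral.
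\end{example}

Taking point masses in Definition~\ref{dE}, we see that an extremal $\rho$ is maximal in $|\sigma_a(T)|$ for the coordinatewise order. The converse is false, since a maximal point may lie inside the logarithmically convex hull. Lemma~\ref{lP} fails at such points, and we have not been able to decide what happens there.

\begin{problem}
Does Theorem~\ref{tM}$(a)$ remain true for every maximal element $\rho$ of $|\sigma_a(T)|$?
\end{problem}

\bigskip
\centerline{\textbf{Appendix}}
\medskip

Theorem~\ref{tL} also yields a statement about generators of multiparameter semigroups. The case $n=1$ is the cyclicity theorem of~\cite{Se}. Call $\lambda\in\mathbb C^n$ a joint approximate eigenvalue of generators $A_1,\dots,A_n$ if there are unit vectors $x_m\in\bigcap_jD(A_j)$ with $(A_j-\lambda_j)x_m\to0$ for all $j$.

\begin{proposition}
Let $A_1,\dots,A_n$ generate commuting positive $C_0$-semigroups on $E$, with finite spectral bounds $s_1,\dots,s_n$, and let $\beta\in\mathbb R^n$. If $(s_j+\ii\beta_j)_j$ is a joint approximate eigenvalue, then so is $(s_j+\ii k\beta_j)_j$ for every $k\in\mathbb Z$.
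\end{proposition}

\begin{proof}
We may assume that all $s_j=0$. For a positive semigroup $T_j(\cdot)$ and $\operatorname{Re}z>s_j$, the resolvent $R(z,A_j)$ is the strong limit of $\int_0^Ne^{-zt}T_j(t)\,dt$ as $N\to\infty$ (see~\cite[C-III, Theorem 1.2]{Na}). Thus the limit
\[
\Phi(f)x=\lim_{N\to\infty}\int_{[0,N]^n}f(e^{-\ii\beta\cdot t})\,e^{-t_1-\dots-t_n}\,T_1(t_1)\cdots T_n(t_n)x\,dt
\]
exists for $f=1$. By domination it exists for every $f\in C(\TT)$. The map $\Phi$ is positive, and
\[
Q_l=\Phi(\zeta^l)=\prod_{j=1}^nR(1+\ii l\beta_j,A_j).
\]
The spectrum of each factor lies in the disk $|z-\frac12|\le\frac12$. The factors commute, so $r(Q_0)\le1$. The hypothesis gives $1\in\sigma_a(Q_1)$. By Theorem~\ref{tL}$(b)$, $1\in\sigma_a(Q_k)$.

Put $R_j=R(1+\ii k\beta_j,A_j)$. By~\eqref{sm}, which holds for all commuting bounded operators, there is $\nu\in\sigma_a(R_1,\dots,R_n)$ with $\prod\nu_j=1$. Every $\nu_j$ lies in the disk above, and hence every $\nu_j=1$. Choose unit vectors $y_m$ with $R_jy_m-y_m\to0$ for all $j$, and let $x_m=Q_ky_m$. Then $x_m\in\bigcap_jD(A_j)$, $\|x_m\|\to1$, and
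\[
(A_j-\ii k\beta_j)x_m=\Bigl(\prod_{l\ne j}R_l\Bigr)(R_jy_m-y_m)\longrightarrow0 .\qedhere
\]
\end{proof}

\end{document}
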